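\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newenvironment{claimproof}
 {\par\noindent\textit{Proof of Claim \theclaim.}}
 {\hfill$\diamond$\par\medskip}

\title{Flip connectivity and cancellativity of dual Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Artin monoid embeds in its group, by a theorem of Paris, and the same has been expected of dual Artin monoids. We show that this expectation is false. There is a simply laced Coxeter group of rank ten with a dual Artin monoid that is neither left nor right cancellative. For almost all simply laced Coxeter groups this happens for every Coxeter element. We also prove that all dual Artin monoids of Euclidean type do embed. Both arguments resemble Wilson's method of sorting the facets of an arc complex into blocks and following the flips between them.
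\end{abstract}

\tableofcontents

\section{Introduction}

Dual braid monoids were introduced by Birman, Ko and Lee \cite{BKL} for the braid groups and by Bessis \cite{Be03} for all finite Coxeter groups. The construction applies to any Coxeter group $W$ with a Coxeter element $c$. From the interval $[1,c]$ of noncrossing partitions it produces a monoid $M(W,c)$ and a group $G(W,c)$ with the same presentation. When $[1,c]$ is a lattice, Garside theory shows that the monoid embeds in the group. This covers finite groups \cite{Be03}, universal Coxeter groups \cite{Be06}, certain Euclidean cases \cite{Di06,Di12} and all groups of rank three \cite{DPS}.

The lattice property fails for most Euclidean groups \cite{Di06,Mc}, yet much of the theory survives. McCammond and Sulway \cite{MS} embedded the Euclidean groups $G(W,c)$ in Garside groups, and Paolini and Salvetti \cite{PS} went on to prove the $K(\pi,1)$ conjecture in this case. Recently O'Brien \cite{OB} identified $G(W,c)$ with the Artin group when all labels are at least four, and Wegener \cite{We} showed that every element of $[1,c]$ is a Coxeter element of a reflection subgroup. These results do not say whether the monoid embeds. For standard Artin monoids the embedding always holds, by Paris \cite{Pa}. Gobet \cite{Go} records the expectation that, likewise, $G(W,c)$ is always the group of fractions of $M(W,c)$, even when there is no Garside structure. We disprove this.

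\medskip
\noindent\textbf{Main Theorem.} (Theorem \ref{main}). \textit{There is a simply laced Coxeter group $W$ of rank ten, with a Coxeter element $c$, such that $M(W,c)$ is neither left nor right cancellative. In particular, $M(W,c)$ embeds in no group.}
\medskip

The failure passes to every larger Coxeter system containing the example, and this makes it typical.

\medskip
\noindent\textbf{Corollary.} (Corollary \ref{generic}). \textit{For a proportion tending to $1$ of the simply laced Coxeter graphs on $n$ vertices, $M(W,c)$ is non-cancellative for every Coxeter element $c$.}
\medskip

The graph of our example is a Euclidean graph with two leaves attached. Without the leaves nothing goes wrong, although the lattice property already fails.

\medskip
\noindent\textbf{Theorem.} (Theorem \ref{euclid}). \textit{If $W$ is an irreducible Euclidean Coxeter group then $M(W,c)$ embeds in $G(W,c)$ for every $c$.}
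\medskip

Our approach resembles Wilson's shellings of arc complexes \cite{Wi}. He sorts triangulations into blocks, each a product of smaller sets of triangulations, and finds flips leading from later blocks to earlier ones. On a cylinder with marked points on one boundary component, the blocks record the position of the loop, and one changes block by flipping the loop. We treat the factorisations of a group element as facets and the defining relations as flips. Only one consequence of a shelling is then at stake, namely that flips connect all the facets. A Euclidean Coxeter element behaves like a family of such cylinders whose loops can only be used together. We show that in Euclidean type the loops can always be gathered and flipped. The two leaves supply letters which hold the loops in place, and this produces a block that no flip leaves.

Section \ref{sec:monoids} reviews dual Artin monoids and gives a linear test which rules out flips. In Section \ref{sec:flips} we rephrase the problem in terms of flips and treat the Euclidean case, where the role of the loops is easiest to see. Section \ref{sec:main} contains the counterexample. It does not depend on the Euclidean case.

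\section{Dual Artin monoids}\label{sec:monoids}

The material in this section is standard; see \cite{Be03,IS,Mc}.

Let $(W,S)$ be a Coxeter system of finite rank $n$. Let $V$ be its geometric representation, with simple roots $\alpha_i$ and invariant form $\alpha_i\cdot\alpha_j=-2\cos(\pi/m_{ij})$. The reflection in a root $\beta$ is $s_\beta(\xi)=\xi-(\xi\cdot\beta)\beta$. Fix a Coxeter element $c$, the product of the simple reflections in some order.

\begin{defn}
A \textit{\textbf{reduced factorisation}} of $u\in W$ is an expression of $u$ as a product of as few reflections as possible. For $c$ this number is $n$. A sequence of reflections, or of their roots, is \textit{\textbf{admissible}} if it is an initial segment of a reduced factorisation of $c$. The set of products of admissible sequences is denoted by $[1,c]$.
\end{defn}

\begin{defn}
The \textit{\textbf{dual Artin monoid}} $M=M(W,c)$ has a generator $[s]$ for each reflection $s\in[1,c]$. Its relations identify any two reduced factorisations of the same element $u\in[1,c]$, and their common value is written $[u]$. The \textit{\textbf{dual Artin group}} $G=G(W,c)$ is the group with the same presentation. For a root $\beta$ we abbreviate $[s_\beta]$ to $[\beta]$.
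\end{defn}

\begin{defn}
A \textit{\textbf{flip}}, or Hurwitz move, replaces two adjacent terms $\beta,\gamma$ which form an admissible pair by $s_\beta\gamma,\beta$ or by $\gamma,s_\gamma\beta$.
\end{defn}

Flips preserve admissibility, so subsequences of admissible sequences are admissible. For an admissible pair $(\beta,\gamma)$ we have
\begin{equation}\label{flip}
[\beta][\gamma]=[s_\beta\gamma][\beta]=[\gamma][s_\gamma\beta].
\end{equation}
In particular $[\beta]$ and $[\gamma]$ commute if $\beta\cdot\gamma=0$, and they satisfy $[\beta][\gamma][\beta]=[\gamma][\beta][\gamma]$ if $\beta\cdot\gamma=-1$.

\begin{thm}[\cite{IS}; see also \cite{BDSW}]\label{hurwitz}
Any two reduced factorisations of $c$ are connected by flips.
\end{thm}

It follows that the relations \eqref{flip} present $G$. The same transitivity holds for every $u\in[1,c]$, by \cite{HK} for crystallographic groups and by \cite{We} in general, so these relations also present $M$.

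\begin{defn}
The \textit{\textbf{Euler form}} is the bilinear form $E$ on $V$ given by $E(\alpha_i,\alpha_i)=1$, by $E(\alpha_i,\alpha_j)=\alpha_i\cdot\alpha_j$ if $s_i$ precedes $s_j$ in $c$, and by $E(\alpha_i,\alpha_j)=0$ otherwise.
\end{defn}

Thus $E(\xi,\zeta)+E(\zeta,\xi)=\xi\cdot\zeta$, and $E(\beta,\beta)=1$ for every root $\beta$.

\begin{lem}\label{euler}
If $(\beta_1,\ldots,\beta_m)$ is admissible then $E(\beta_j,\beta_i)=0$ for all $i<j$.
\end{lem}

\begin{proof}
This holds for the simple roots in the order given by $c$. A flip of $\beta,\gamma$ does not change their span. Moreover $E(\beta,s_\beta\gamma)$ and $E(s_\gamma\beta,\gamma)$ both equal $E(\beta,\gamma)-\beta\cdot\gamma=-E(\gamma,\beta)=0$. So flips preserve the property, and Theorem \ref{hurwitz} finishes the proof.
\end{proof}

\section{Flips and blocks}\label{sec:flips}

\subsection{Factorisation complexes and basic facts.}

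Let $G^+$ be the image of $M$ in $G$. All words in the generators which represent a given $g\in G^+$ have the same length. We call them the \textit{\textbf{factorisations}} of $g$.

\begin{defn}
The \textit{\textbf{factorisation complex}} $\Delta(g)$ has one facet for each factorisation of $g$. Its vertices are the elements of $G$ represented by the proper nonempty initial segments of that factorisation.
\end{defn}

A flip changes exactly one vertex of a facet.

\begin{prop}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The map $M\to G$ is injective.
\item[(b)] For each $g\in G^+$, the facets of $\Delta(g)$ are connected by flips.
\item[(c)] $M$ is left cancellative.
\item[(d)] $M$ is right cancellative.
\end{enumerate}
\end{prop}

\begin{proof}
The equivalence of (a) and (b) is a restatement of the presentation, and (a) implies (c) and (d). Conjugation by $c$ induces an automorphism $\varphi$ of $M$. For a generator $[s]$ we have $[c]=[cs][s]=[csc^{-1}][cs]$, whence $[c]m=\varphi(m)[c]$ for all $m\in M$. Each generator divides $[c]$ on both sides, so each element divides a power of $[c]$ on both sides.

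Assume (c), and let $m_1[s]=m_2[s]$. Then $m_1[c]=m_2[c]$, so $[c]\varphi^{-1}(m_1)=[c]\varphi^{-1}(m_2)$ and $m_1=m_2$. Thus (c) implies (d), and the converse is symmetric. Finally, a cancellative monoid with common multiples embeds in its group, by Ore's theorem.
\end{proof}

\subsection{Cancellativity in Euclidean type.}

When $[1,c]$ is not a lattice we use the following completion. A summary can also be found in \cite{PS}.

\begin{thm}[McCammond and Sulway, {\cite[Sections 6--8]{MS}}]\label{ms}
Let $W$ be irreducible Euclidean, and suppose that $[1,c]$ is not a lattice. The reflections in $[1,c]$ are divided into horizontal and vertical ones. There are a number $k\in\{2,3\}$ and a larger group, obtained from $W$ by adjoining finitely many \emph{factored translations}, with the following properties. We call the factored translations \emph{loops}. Give reflections weight $1$ and loops weight $2/k$, and call a word in these letters \emph{minimal} if it has product $c$ and least possible weight. Let $P$ be the set of products of initial segments of minimal words, with the prefix order.
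\begin{enumerate}
\item[(E1)] $P$ is a balanced lattice. Hence the monoid $\widehat M$ in which any two such initial segments with the same product are identified is a Garside monoid. In particular $\widehat M$ embeds in a group, and if two elements of $P$ left divide an element of $\widehat M$ then so does their join.
\item[(E2)] The minimal words are of two kinds: the reduced factorisations of $c$, each of which contains a vertical reflection, and the \emph{loop words}, which consist of horizontal reflections and loops.
\item[(E3)] The horizontal reflections and loops fall into $k$ \emph{components}, and letters of different components commute. The products of initial segments of loop words form a product $P_1\times\cdots\times P_k$ of noncrossing partition lattices of type $B$. The loop words are the shuffles of $k$ words labelling maximal chains of $P_1,\ldots,P_k$. Each of these $k$ words contains exactly one loop, which Hurwitz moves can carry to any position.
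\item[(E4)] A product of $k$ loops, one from each component, is a translation in $[1,c]$ and is a product of two reflections.
\end{enumerate}
\end{thm}

Each $P_i$ plays the part of a cylinder. The difficulty is that $M$ contains no single loop, but only the translations of (E4).

\begin{thm}\label{euclid}
If $W$ is irreducible Euclidean then $M(W,c)$ embeds in $G(W,c)$.
\end{thm}

\begin{proof}
If $[1,c]$ is a lattice then $M$ is a Garside monoid, so we may assume that Theorem \ref{ms} applies. It suffices to show that the natural map $\iota\colon M\to\widehat M$ is injective. Throughout the proof, ``divides'' means ``left divides''. Every letter is an atom of $P$, because two letters together weigh more than $1$.

\begin{claim}\label{gather}
Let $\omega$ be an initial segment of a minimal word, with product $u$. Then $u\in[1,c]$ if and only if $\omega$ contains either no loop or all $k$ loops. Suppose that this holds, and let $\ell$ be the first letter of $\omega$. If $\ell$ is a reflection then $[\ell]$ divides $[u]$ in $M$. If $\ell$ is a loop then $[\tau]$ divides $[u]$ in $M$, for some translation $\tau$ as in (E4) having $\ell$ among its loops.
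\end{claim}

\begin{claimproof}
We may assume that the minimal word is a loop word. Suppose that all its loops lie on one side of $u$. By (E3) we can make them adjacent without changing $u$, and without changing $\ell$ if $\omega$ is the side containing them. Replacing them by two reflections gives a reduced factorisation of $c$ passing through $u$. This shows that $u\in[1,c]$, and gives both divisibility statements.

Now suppose that there are loops on both sides of $u$, and that $u\in[1,c]$. A reduced factorisation of $c$ through $u$ has a vertical reflection on one side of $u$. Combine that side with the other side of the loop word. The result is a minimal word containing a vertical reflection and a loop, contrary to (E2).
\end{claimproof}

The next claim says which blocks can be reached, when factorisations are sorted by their first letter or by the position of their first loops.

\begin{claim}\label{reach}
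Let $g\in M$, and let $\ell$ be a letter dividing $\iota(g)$.
\begin{enumerate}
\item[(A)] If $\ell$ is a reflection then $[\ell]$ divides $g$.
\item[(B)] If $\ell$ is a loop of component $i$ then $h[\tau]$ divides $g$, where $h$ is a product of horizontal reflections from components other than $i$, and $\tau$ is a translation whose $i$th loop is $\ell$.
\end{enumerate}
\end{claim}

\begin{claimproof}
We use induction on the length of $g$, the case $g=1$ being vacuous. Applying (A) one letter at a time and cancelling in $\widehat M$, we have for every shorter element $g_1$:
\begin{equation}\label{divide}
\text{if $m\in M$ and $\iota(m)$ divides $\iota(g_1)$, then $m$ divides $g_1$.}
\end{equation}
Write $g=[s]g_1$. We may assume that $\ell\ne s$. The join $u=s\vee\ell$ divides $\iota(g)$.

\emph{Case 1: $u\in[1,c]$.} By Claim \ref{gather} we have $[u]=[s]m$ in $M$. Then $\iota(m)$ divides $\iota(g_1)$, so $[u]$ divides $g$ by \eqref{divide}. Claim \ref{gather}, applied to a word for $u$ beginning with $\ell$, now gives (A) or (B).

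In the other cases $u\notin[1,c]$, so every minimal word through $u$ is a loop word. Hence $s$ is horizontal, $\ell$ lies in some component $i$, and $u$ is the join of $s$ and $\ell$ in $P_1\times\cdots\times P_k$.

\emph{Case 2: $u\notin[1,c]$ and $s$ is not in component $i$.} Here $u=s\ell$, so $\ell$ is a loop by Claim \ref{gather}. It divides $\iota(g_1)$, and (B) for $g_1$ gives (B) for $g$.

\emph{Case 3: $u\notin[1,c]$ and $s$ is in component $i$.} Here $u\in P_i$, and any word for $u$ contains a loop. By (E3) we can write $u=sf_1h_1$, where $f_1$ is a loop and $h_1$ is a word in horizontal reflections of component $i$. Then $f_1h_1$ divides $\iota(g_1)$. By (B) we have $g_1=h[\tau_1]g_2$, where $\tau_1=f_1\theta$ and $\theta$ is a product of loops of the other $k-1$ components. Cancelling $f_1$, we see that $h_1$ divides $\iota(h)\theta\,\iota(g_2)$.

Two letters of different components commute and are distinct atoms, so their join is their product. We can therefore pass the letters of $h_1$ across $\iota(h)\theta$ one at a time, and find that $h_1$ divides $\iota(g_2)$. By \eqref{divide}, $g_2=h_1g_3$ in $M$. Since $[s]$ commutes with $h$,
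\[
g=h\,[s][\tau_1]h_1\,g_3=h\,[u\theta]\,g_3 .
\]
Here $sf_1\theta h_1$ is an initial segment of a loop word and contains all $k$ loops, so $u\theta\in[1,c]$ by Claim \ref{gather}. As $u\theta$ also has a word beginning with $\ell$, we can apply Claim \ref{gather} again. If $\ell$ is a loop this gives (B). If $\ell$ is a reflection it gives (A), because $[\ell]$ commutes with $h$.
\end{claimproof}

So \eqref{divide} holds for all elements of $M$. If $\iota(m)=\iota(g)$ then $m$ divides $g$ and has the same length, whence $m=g$.
\end{proof}

\section{Main Theorem}\label{sec:main}

The proof of Theorem \ref{euclid} works because each horizontal letter in front of the loops affects only one component. We now construct letters which affect two components at once.

Let $\Gamma$ be the Coxeter graph in Figure \ref{fig:gamma}. It is an octagon with vertices $1,\ldots,8$, with a leaf $p$ attached to $4$ and a leaf $p'$ attached to $8$. All edges have label $3$. Put
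\begin{equation}\label{order}
c_\Gamma=s_p\,s_{p'}\;s_1s_3s_5s_7\;s_2s_4s_6s_8 .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm}]
\draw (45:1.5)--(90:1.5)--(135:1.5)--(180:1.5)--(225:1.5)--(270:1.5)--(315:1.5)--(0:1.5)--cycle;
\draw (180:1.5)--(180:2.8) (0:1.5)--(0:2.8);
\foreach \i in {1,...,8} \node[v] at (45*\i:1.5) {$\i$};
\node[v] at (180:2.8) {$p$};
\node[v] at (0:2.8) {$p'$};
\end{tikzpicture}
\caption{The graph $\Gamma$.}\label{fig:gamma}
\end{figure}

Until Section \ref{sec:stuck} we work with the Coxeter group of $\Gamma$ and $c=c_\Gamma$. The half-turn $i\mapsto i+4$, $p\leftrightarrow p'$ fixes $c$, so it acts on roots, on $M$ and on $G$. We denote this action by a prime.

\subsection{Blocks in the octagon.}

With indices of $e$ and $d$ read modulo $4$, set
\[
\delta=\alpha_1+\cdots+\alpha_8,\qquad e_i=\alpha_{2i-1}+\alpha_{2i},\qquad d_i=\alpha_{2i}+\alpha_{2i+1}.
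\]
The vector $\delta$ is orthogonal to $\alpha_1,\ldots,\alpha_8$, and $\alpha_p\cdot\delta=-1$. We have
\[
e_i\cdot e_{i+1}=d_i\cdot d_{i+1}=-1,\qquad e_i\cdot e_{i+2}=d_i\cdot d_{i+2}=e_i\cdot d_j=0 .
\]
Moreover $\alpha_p\cdot e_2=\alpha_p\cdot d_2=-1$, and $\alpha_p$ is orthogonal to the other $e_i$ and $d_i$.

One may picture the $e_i$ as the four boundary segments of one cylinder, and the $d_i$ as those of another. Cutting each cylinder along a loop leaves a polygon. The next lemma gives the corresponding factorisations, for four positions of the loops.

\begin{lem}\label{blocks}
For each $j$ modulo $4$ the following sequence is admissible:
\[
\Sigma_j=(\alpha_p,\ \alpha_{p'},\ e_{j+3},\ e_{j+2},\ e_{j+1},\ d_{j+1},\ d_{j+2},\ d_{j+3},\ \delta-\alpha_{2j},\ \alpha_{2j}).
\]
\end{lem}

\begin{proof}
We must show that the last eight reflections have product $s_1s_3s_5s_7s_2s_4s_6s_8$. This element is fixed by rotating the octagon through two steps, so we may take $j=4$ and cancel $s_8$. What remains lies in the symmetric group generated by $s_i=(i\ \,i{+}1)$ for $i\le7$. Composing from right to left,
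\[
(5\,7)(3\,5)(1\,3)(2\,4)(4\,6)(6\,8)(1\,8)=(1\,2\,4\,6\,8\,7\,5\,3)=s_1s_3s_5s_7s_2s_4s_6 .\qedhere
\]
\end{proof}

Any two distinct roots among $\alpha_p,\alpha_{p'},e_i,d_i$ occur together in some $\Sigma_j$. So if two of them are orthogonal then the corresponding generators commute.

\medskip
\noindent\textbf{\underline{Notation}:}
\begin{itemize}
\item $a=e_1+e_2$ and $b=d_4+d_1$. Thus $a'=\delta-a$ and $b'=\delta-b=d_2+d_3$.
\item $\eta=\delta-\alpha_8$ and $v=\alpha_8+b'$. Thus $v'=\alpha_8+a$.
\item $x=\alpha_p+a+e_3+d_2$ and $y=x+\alpha_8$.
\item $t=[\eta][\alpha_8]$ and $r=[\delta-v][v]$. These are translations. They are elements of $M$ by Lemmas \ref{blocks} and \ref{loopflip}.
\end{itemize}

The following relations move the loop in one cylinder or the other.

\begin{lem}\label{loopflip}
The pair $(\delta-v,v)$ is admissible, and $[a]\,t=[a']\,r'$ and $t\,[b]=r\,[b']$.
\end{lem}

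\begin{proof}
Let $\beta$ be $a$ or $b'$. Flipping $e_2,e_1$ or $d_2,d_3$ in $\Sigma_4$ shows that $(\beta,\eta,\alpha_8)$ is admissible. We have $\beta\cdot\alpha_8=-1$ and $\beta\cdot\eta=1$. Each arrow below consists of two flips, with roots taken up to sign:
\begin{gather*}
(\beta,\eta,\alpha_8)\longrightarrow(\eta-\beta,\ \alpha_8+\beta,\ \beta)\longrightarrow(\delta-\beta,\ \eta-\beta,\ \alpha_8+\beta),\\
(\beta,\eta,\alpha_8)\longrightarrow(\eta,\ \alpha_8,\ \delta-\beta).
\end{gather*}
For $\beta=a$ the first line gives $[a]t=[a']r'$. For $\beta=b'$ its first arrow gives $[b']t=r[b']$, and the second line gives $[b']t=t[b]$.
\end{proof}

\subsection{A relation in the group.}

\begin{lem}\label{x}
The sequence $(x,\eta,\alpha_8)$ is admissible, and $[x]\,t=t\,[y]$. In $G$, the element $z=[a][x][a]^{-1}$ commutes with $z'$.
\end{lem}

\begin{proof}
Flip $e_2,e_1$ in $\Sigma_4$ to $e_1,a$. This shows that $[a]=[e_1]^{-1}[e_2][e_1]$ and that $(\alpha_p,e_3,a,d_2,\eta,\alpha_8)$ is admissible. Moving $\alpha_p$ three places to the right gives $(e_3,a,d_2,\xi,\eta,\alpha_8)$, where $\xi=\alpha_p+a+d_2$. As $[e_3]$ commutes with $[\alpha_p]$ and $[a]$ commutes with $[d_2]$,
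\[
[\xi]=[a]^{-1}\pi\,[a],\qquad\text{where }\pi=[d_2]^{-1}[\alpha_p][d_2].
\]
Now delete $a$ and $d_2$, and flip $e_3,\xi$. Since $e_3\cdot\xi=-1$, we obtain $(x,e_3,\eta,\alpha_8)$, and $[x]=[e_3][\xi][e_3]^{-1}$. This proves the first assertion. We have $x\cdot\alpha_8=x\cdot\delta=-1$ and so $x\cdot\eta=0$. Two flips therefore take $(x,\eta,\alpha_8)$ to $(\eta,\alpha_8,y)$, which proves the second.

The formula for $[x]$ gives $z=u\pi u^{-1}$ with $u=[a][e_3][a]^{-1}$. The pair $(e_3,a)$ is admissible and $e_3\cdot a=-1$, so the braid relation yields
\[
u=[e_3]^{-1}[a][e_3]=\kappa^{-1}[e_2]\,\kappa,\qquad\text{where }\kappa=[e_1][e_3].
\]
The element $\kappa$ commutes with $\pi$, and $\kappa'=[e_3][e_1]=\kappa$. Hence
\[
\kappa z\kappa^{-1}=[e_2]\,\pi\,[e_2]^{-1},\qquad \kappa z'\kappa^{-1}=[e_4]\,\pi'\,[e_4]^{-1}.
\]
The first element is a word in $[\alpha_p],[e_2],[d_2]$ and their inverses. The second is a word in $[\alpha_{p'}],[e_4],[d_4]$ and their inverses. Each root of the first triple is orthogonal to each root of the second, so the two elements commute.
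\end{proof}

\begin{prop}\label{relation}
The following two words of length six are equal in $G$:
\[
U=[a]\,[x]\;r\;[y']\,[b'],\qquad U'=[a']\,[x']\;r'\;[y]\,[b].
\]
\end{prop}

\begin{proof}
Put $w=[a]\,t\,[b]$. Lemma \ref{loopflip} and its image under the half-turn give
\[
w=[a']\,r'\,[b]=[a']\,t'\,[b']=w'.
\]
By Lemmas \ref{x} and \ref{loopflip},
\[
zw=[a][x]\,t\,[b]=[a]\,t\,[y][b]=[a']\,r'\,[y][b].
\]
Applying the half-turn, $z'w=[a]\,r\,[y'][b']$. Since $z[a]=[a][x]$ and $z'[a']=[a'][x']$, we conclude that $U=zz'w=z'zw=U'$.
\end{proof}

\subsection{A block that no flip leaves.}\label{sec:stuck}

We say that $(W,c)$ \textit{\textbf{contains}} $(\Gamma,c_\Gamma)$ if $\Gamma$ is an induced subgraph of the Coxeter graph of $W$, with the same labels, and its ten generators occur in $c$ in the order \eqref{order}. From now on we assume this. Sequences admissible for $c_\Gamma$ are then admissible for $c$, so $U=U'$ in $G(W,c)$ as well.

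\begin{defn}
Let $\mathcal B$ be the set of words $[a][x][\beta][\gamma][y'][b']$ in the generators of $M(W,c)$ such that $s_\beta s_\gamma=s_{\delta-v}s_v$.
\end{defn}

So $\mathcal B$ is a block: the product of four fixed letters with the set of factorisations of one translation. It contains $U$. It does not contain $U'$, since $a'\neq\pm a$.

\begin{lem}\label{stuck}
For every word in $\mathcal B$, the numbers
\[
E(x,a),\qquad E(\beta,x),\qquad E(y',\gamma),\qquad E(b',y')
\]
are all nonzero.
\end{lem}

\begin{proof}
Let $\rho=s_{\delta-v}s_v$. We have $\rho(v)-v=-2\delta$ and $\rho(\alpha_p)-\alpha_p=2\delta-v$. The image of $s_\beta s_\gamma-1$ lies in the span of $\beta$ and $\gamma$, so this span equals the span of $v$ and $\delta$. The vector $\lambda v+\mu\delta$ has square $2\lambda^2$. Therefore $\beta,\gamma\in\pm v+\mathbb R\delta$.

Write vectors in the span of the ten simple roots as $(\xi_1,\ldots,\xi_8;\xi_p,\xi_{p'})$. For $1\le i\le8$, the order \eqref{order} gives
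\[
E(\alpha_i,\xi)=\begin{cases}\xi_i-\xi_{i-1}-\xi_{i+1}&\text{if $i$ is odd},\\ \xi_i&\text{if $i$ is even},\end{cases}
\]
while $E(\alpha_p,\xi)=\xi_p-\xi_4$ and $E(\alpha_{p'},\xi)=\xi_{p'}-\xi_8$. This produces the following table.
\[
\begin{array}{c|l|l}
\xi&\text{coordinates of }\xi&\text{values }E(\alpha_i,\xi)\\ \hline
a&(1,1,1,1,0,0,0,0;\,0,0)&(0,1,-1,1,-1,0,0,0;\,-1,0)\\
x&(1,1,1,2,2,1,0,0;\,1,0)&(0,1,-2,2,-1,1,-1,0;\,-1,0)\\
v&(0,0,0,1,1,1,1,1;\,0,0)&(-1,0,-1,1,-1,1,-1,1;\,-1,-1)\\
\delta&(1,1,1,1,1,1,1,1;\,0,0)&(-1,1,-1,1,-1,1,-1,1;\,-1,-1)\\
y'&(2,1,0,1,1,1,1,2;\,0,1)&(-1,1,-2,1,-1,1,-2,2;\,-1,-1)\\
b'&(0,0,0,1,1,1,1,0;\,0,0)&
\end{array}
\]
The value $E(\zeta,\xi)$ is the dot product of the middle entry in row $\zeta$ with the last entry in row $\xi$. We find
\begin{gather*}
E(x,a)=-1,\qquad E(v,x)=1,\qquad E(\delta,x)=0,\\
E(y',v)=-1,\qquad E(y',\delta)=0,\qquad E(b',y')=-1 .
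\end{gather*}
Hence each of the four numbers in the statement is $\pm1$.
\end{proof}

\subsection{Proof of Main Theorem.}

\begin{thm}[Main Theorem]\label{main}
If $(W,c)$ contains $(\Gamma,c_\Gamma)$, then $U$ and $U'$ are equal in $G(W,c)$ and distinct in $M(W,c)$. The monoid $M(W,c)$ is neither left nor right cancellative, and it embeds in no group.
\end{thm}

\begin{proof}
Equality in the group is Proposition \ref{relation}. A nontrivial defining relation of $M$ acts on an admissible sequence of at least two consecutive letters. By Lemmas \ref{euler} and \ref{stuck}, the only such sequence in a word of $\mathcal B$ is $(\beta,\gamma)$. Replacing it by another factorisation of $s_\beta s_\gamma$ gives another word of $\mathcal B$. So every word equal to $U$ in $M$ lies in $\mathcal B$, and $U\ne U'$ in $M$. The remaining statements follow from Proposition \ref{equiv}.
\end{proof}

\begin{cor}\label{generic}
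Choose a simply laced Coxeter graph on $n$ labelled vertices uniformly at random. With probability tending to $1$ as $n\to\infty$, the monoid $M(W,c)$ is non-cancellative for every Coxeter element $c$.
\end{cor}

\begin{proof}
For large $n$, choose a prime $N>10$ with $n/20\le N\le n/10$. Identify $10N$ of the vertices with $\{1,\ldots,10\}\times\mathbb F_N$. For $\lambda,\mu\in\mathbb F_N$ consider the set $\{(i,\lambda i+\mu):1\le i\le 10\}$. Any two of these $N^2$ sets share at most one vertex, so they induce independent random graphs.

Fix an ordering of the vertices. Each set induces $\Gamma$, with its vertices in the order \eqref{order}, with probability $2^{-45}$. The probability that some ordering contains no such copy is therefore at most $n!\,(1-2^{-45})^{N^2}$, which tends to $0$. Now apply Theorem \ref{main}.
\end{proof}

One might hope to repair $M$ by adding further relations of length two which hold in $G$. We finish by ruling this out. We use a form of the Burau representation in which the top degree term detects the first letter. This idea is a decategorified version of one used by Licata and Queffelec \cite{LQ}.

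\begin{cor}\label{notshell}
Let $(W,c)$ contain $(\Gamma,c_\Gamma)$, and let $g\in G^+$ be the element represented by $U$. Then $\Delta(g)$ is not shellable, and $G^+$ has no presentation on the generators $[s]$ by relations of length two.
\end{cor}

\begin{proof}
Extend $E$ bilinearly to $V\otimes\mathbb R[q^{\pm1}]$ and set
\[
\phi_\beta(\xi)=E(\beta,\xi)+qE(\xi,\beta),\qquad T_\beta(\xi)=\xi-\phi_\beta(\xi)\beta .
\]
For a root $\beta$, the map $T_\beta=T_{-\beta}$ has determinant $-q$, so it is invertible. Let $(\beta,\gamma)$ be admissible. Put $m=\beta\cdot\gamma$ and $\tilde\gamma=s_\beta\gamma=\gamma-m\beta$. Lemma \ref{euler} gives $\phi_\beta(\gamma)=m$ and $\phi_{\tilde\gamma}(\beta)=-m$. It follows that $T_\beta T_\gamma$ and $T_{\tilde\gamma}T_\beta$ both send $\xi$ to $\xi-\phi_\beta(\xi)\beta-\phi_\gamma(\xi)\tilde\gamma$. So $[\beta]\mapsto T_\beta$ defines a representation of $G$.

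For any two roots $\beta,\gamma$, the coefficient of $q^2$ in $T_\beta T_\gamma$ is the map $\xi\mapsto E(\xi,\gamma)E(\gamma,\beta)\beta$ on $V$. If $E(\gamma,\beta)\ne0$, its image is $\mathbb R\beta$. In that case $[\beta][\gamma]$ has only one factorisation in $G^+$.

By Lemma \ref{stuck}, a relation of length two which holds in $G$ can therefore change only the middle two letters of a word in $\mathcal B$, and the result is again in $\mathcal B$. This proves the second statement. It also shows that $U$ and $U'$ are not joined by a chain of facets of $\Delta(g)$ in which consecutive facets differ in one vertex. In a shelling, indexed by any well-ordered set, every facet is joined to the first by such a chain. Hence $\Delta(g)$ is not shellable.
\end{proof}

\begin{rmk}
For finite $W$, the monoid algebra of $G^+=M$ is Koszul, by Josuat-Verg\`es and Nadeau \cite{JN}. Corollary \ref{notshell} shows that in general it need not even be quadratic. By \cite{DPS} there is no counterexample to cancellativity of rank three. We do not know the smallest rank in which one occurs.
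\end{rmk}

\end{document}
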